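% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}

\define\vol{\operatorname{vol}}
\define\mult{\operatorname{mult}}
\define\const{\operatorname{const}}
\topmatter
\title On the Bergman space of Runge domains of finite volume \endtitle

\abstract
We construct a pseudoconvex Runge domain in $\Bbb C^2$, of finite volume
and with real analytic boundary, on which every square integrable
holomorphic function is constant and the pluricomplex Green function
vanishes identically. For $n\ge3$ every positive integer is the dimension
of the Bergman space of a pseudoconvex Runge domain of finite volume in
$\Bbb C^n$.
\endabstract
\endtopmatter
\document
For a domain $D\subset\Bbb C^n$ write $\vol(D)$ for its Lebesgue measure and
put
$$
L^2_h(D):=\Big\{F\in\Cal O(D):\int_D|F|^2<\infty\Big\}.
$$
By $g_D:D\times D\to[0,1)$ we mean the pluricomplex Green function in the
multiplicative form used in \cite{Edi}, with the pole in the first variable.
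We call $D$ a {\it Runge domain\/} if the polynomials are dense in
$\Cal O(D)$. Four known facts will be needed.

\noindent
(a) The function $\log g_D(a,\cdot)$ is plurisubharmonic or identically
$-\infty$, and $\log g_D(a,z)\le\log\|z-a\|+\const$ near $a$ (see \cite{Pol},
\cite{Jar-Pfl}). Hence $g_D\equiv0$ if all negative plurisubharmonic
functions $v\not\equiv-\infty$ on $D$ have zero Lelong numbers.

\noindent
(b) Square integrable holomorphic functions, and plurisubharmonic functions
bounded from above, extend across proper analytic subsets.

\noindent
(c) (Siegel \cite{Sie}) Let $|\lambda|=1$ and $|\lambda^n-1|\ge\delta n^{-\mu}$
for some $\delta,\mu>0$ and all $n\ge1$. Let $c(u)=u+\sum_{n\ge2}c_nu^n$ be a
formal series with $c_n\ge0$. Suppose that, for every $n\ge2$, the number
$|\lambda^{n-1}-1|c_n$ does not exceed the coefficient of $u^n$ in
$c^2/(1-c)$. Then $c$ has a positive radius of convergence.

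\noindent
(d) (Forstneri\v c and Wold \cite{For-Wol}, Corollary 1.2) If an open Riemann
surface $B$ embeds properly in $\Bbb C^2$, then $B\times\Bbb C$ is
biholomorphic to a Runge domain in $\Bbb C^2$.

\bigskip

On a plane domain of finite area the Green function is non-trivial and
$L^2_h$ is infinite dimensional. We show that in higher dimensions both
statements fail, even for Runge domains.

\proclaim{Theorem 1}
There exists a continuous plurisubharmonic function $\rho$ on $\Bbb C^2$ such
that $D:=\{\rho<0\}$ is a domain with the following properties:
\roster
\item"(i)" $D$ is pseudoconvex and Runge, and $\partial D$ is a non-singular
real analytic hypersurface;
\item"(ii)" $\vol(D)<\infty$;
\item"(iii)" $L^2_h(D)$ consists of the constants;
\item"(iv)" $g_D\equiv0$.
\endroster
\endproclaim

\proclaim{Theorem 2}
For any $n\ge3$ and $k\ge1$ there exists a pseudoconvex Runge domain
$D\subset\Bbb C^n$ such that $\vol(D)<\infty$, $\dim L^2_h(D)=k$, and
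$g_D\equiv0$.
\endproclaim

\remark{Remark}
The question whether $L^2_h(D)$ is trivial or infinite dimensional for every
pseudoconvex $D$ goes back to Wiegerinck \cite{Wie}. Positive answers for
special classes were given in \cite{Juc}, \cite{Pfl-Zwo}, and
\cite{Gal-Har-Her}. By the last paper a smooth boundary in Theorem 1 has to
be Levi flat. B\l ocki and Zwonek \cite{Blo-Zwo} approached the question
through $g_D$, by a tensor power argument resting on the product property
(cf\. \cite{Edi}). They singled out the case $g_D\equiv0$ for study.

Recently Yuan \cite{Yua} answered the general question in the negative. He
found pseudoconvex domains with $\dim L^2_h=1$ in $\Bbb C^2$, and with any
positive finite dimension in $\Bbb C^n$, $n\ge3$. Bhat, Ganguly, and Nandi
\cite{Bha-Gan-Nan} found pseudoconvex domains of finite volume on which the
space $L^p_h$, $p>2$, has any prescribed positive finite dimension. Our
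dimensions are those of \cite{Yua}. What is new is that they occur, for
$p=2$, on Runge domains of finite volume. To our knowledge no example with
either of these two properties was known. We do not decide whether
$2\le\dim L^2_h(D)<\infty$ is possible for a pseudoconvex
$D\subset\Bbb C^2$.
\endremark

\remark{Remark}
We first construct a domain $W$ in a rational surface on which all square
integrable holomorphic $2$-forms are multiples of $dx\wedge dy/(xy)$. This
form has a non-zero period, so it cannot correspond to the exact form
$dz_1\wedge dz_2$. The main point is to remove from $W$ a transcendental
curve. This destroys the period and leaves the square integrable forms
unchanged. The curve comes from Serre's description of $(\Bbb C^*)^2$ as a
bundle over an elliptic curve (see \cite{Har}, Chapter VI). The quotient of
that bundle used below is familiar from Picard's solutions of the sixth
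Painlev\'e equation.

Lemma 3 is a special case of results of Koike \cite{Koi}, which extend those
of Arnold \cite{Arn} and Ueda \cite{Ued}. We include a proof by Ueda's method
of majorants. For the Levi flat hypersurfaces obtained in this way around a
smooth elliptic curve, see \cite{Bru}.
\endremark

\bigskip

Fix $\lambda:=e^{2\pi i\sqrt2}$. It satisfies the assumption of (c) with
$\mu=1$. Consider the automorphism
$$
R(x,y):=(y,1/x)
$$
of $\Bbb P^1\times\Bbb P^1$. It has order four, and it permutes cyclically
the four lines which form the complement of $T:=(\Bbb C^*)^2$. Let $S$ be the
blow-up of $\Bbb P^1\times\Bbb P^1$ at the eight points of the $R$-orbit of
the set $\{y=0,\ 1+\lambda x^2=0\}$. On the line $x=0$ these points are given
by $1+\bar\lambda y^2=0$. The map $R$ lifts to $S$, and we regard $x,y$ as
maps $S\to\Bbb P^1$.

Let $C=C_0+C_1+C_2+C_3$ be the strict transform of the four lines, where
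$C_0$ corresponds to $y=0$. Then $S\setminus C$ is the union of $T$ and of the
parts of the eight exceptional curves lying outside $C$. Since $C_j^2=-2$, we
have $C\cdot C_j=0$ for every $j$. The form
$$
\omega:=\frac{dx\wedge dy}{xy}
$$
has simple poles along $C$, and it is holomorphic and nowhere zero on
$S\setminus C$. In particular, $K_S=-C$.

Put $U:=\{|x|<2,\ |y|<2\}\subset S$ and
$$
f:=\frac{xy}{(1+\lambda x^2)(1+\bar\lambda y^2)}.
$$
Near $C_0\cap U$ the functions $x$ and $y/(1+\lambda x^2)$ are coordinates on
$S$, and similarly near the other branch of $C\cap U$. Hence $f$ is
holomorphic near $C\cap U$ and is a reduced equation of this curve. A direct
computation gives
$$
f\circ R=\lambda f\,\frac{1+\bar\lambda y^2}{1+\lambda y^2}.\tag 1
$$

\proclaim{Lemma 3}
There exists a holomorphic function $u=f\cdot(1+O(f))$ in a neighborhood of
$C\cap U$ such that $u\circ R=\lambda u$ near $C_0\cap\{1/2<|x|<2\}$.
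\endproclaim

\demo{Proof}
Let $\Cal A$ be the Banach algebra of Laurent series $h=\sum h_lx^l$ with
$\|h\|:=\sum|h_l|2^{|l|}<\infty$. For the moment $u$ is a formal variable. We
look for a series
$$
F(x,y,u)=u+\sum_{n\ge2}\big(A_n(x)+B_n(y)\big)u^n,
$$
where $A_n,B_n\in\Cal A$ are power series and $B_n(0)=0$. For any such $F$
the equation
$$
Y=(x^{-1}+\lambda x)(1+\bar\lambda Y^2)F(x,Y,u)\tag 2
$$
has a unique solution $Y=\sum_{n\ge1}Y_nu^n$ with $Y_n\in\Cal A$. The
coefficient $Y_n$ depends only on $A_m,B_m$ with $m\le n$. We want to have
$$
F(Y,1/x,\lambda u)=\lambda F(x,Y,u)\frac{1+\bar\lambda Y^2}{1+\lambda Y^2}.
\tag 3
$$
This is equivalent to the equations
$$
\lambda^{n-1}\big(A_n(0)+B_n(1/x)\big)-A_n(x)=G_n(x),\quad n\ge2,\tag 4
$$
where
$$
\multline
\sum_{n\ge2}G_nu^n:=F(x,Y,u)\frac{(\bar\lambda-\lambda)Y^2}{1+\lambda Y^2}\\
+\sum_{n\ge2}\Big(B_n(Y)-\lambda^{n-1}\big(A_n(Y)-A_n(0)\big)\Big)u^n.
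\endmultline
$$
The function $G_n\in\Cal A$ depends only on $A_m,B_m$ with $m<n$, so (4) can
be solved by induction. Namely, if $G_n=\sum h_lx^l$, then we put
$$
A_n(x):=\frac{h_0}{\lambda^{n-1}-1}-\sum_{l>0}h_lx^l,\qquad
B_n(y):=\lambda^{1-n}\sum_{l>0}h_{-l}y^l.
$$
For $\alpha_n:=\|A_n\|+\|B_n\|$ we get
$$
|\lambda^{n-1}-1|\,\alpha_n\le2\|G_n\|.\tag 5
$$

Let us prove convergence. For series in $u$ we write $P\ll Q$ if the norm of
each coefficient of $P$ is at most the corresponding coefficient of $Q$. Put
$\alpha:=u+\sum_{n\ge2}\alpha_nu^n$ and $\beta:=\sum_{n\ge1}\|Y_n\|u^n$. For
any power series $h\in\Cal A$ we have $h(Y)-h(0)\ll\|h\|\beta/(1-\beta)$.
Hence $F(x,Y,u)\ll\alpha/(1-\beta)$. Since $\|x^{-1}+\lambda x\|=4$, we
obtain from (2) and from the definition of $G_n$ that
$$
\beta\ll\frac{4\alpha}{(1-\beta)^2},\qquad
\sum G_nu^n\ll\frac{3\alpha\beta}{(1-\beta)^2}.
$$
Let $\psi(s)=4s+\dots$ be the holomorphic solution of $\psi=4s/(1-\psi)^2$
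near $s=0$. Its coefficients are non-negative. By induction on the
coefficients, $\beta\ll\psi(\alpha)$, and therefore
$\sum G_nu^n\ll\psi(\alpha)^2$. Take $M>0$ such that
$2\psi(s)^2\ll Ms^2/(1-Ms)$. By (5), the series $c(u):=M\alpha(u/M)$ satisfies
the assumption of (c). So $\alpha$ and $\beta$ converge. For small $u$, the
series $F$ converges uniformly for $|x|,|y|\le2$, the series $Y$ converges
uniformly for $1/2\le|x|\le2$, and (2), (3) are identities between functions.

Now define the function $u$ near $C\cap U$ as the unique small solution of
$F(x,y,u)=f$. It is holomorphic, and $u=f\cdot(1+O(f))$. Near
$C_0\cap\{1/2<|x|<2\}$ the functions $x,f$ are coordinates, and $y$ is the
unique small solution of $y=(x^{-1}+\lambda x)(1+\bar\lambda y^2)f$. For
small $c$ consider the point with coordinates $x$ and $f=F(x,Y(x,c),c)$. Such
points fill a neighborhood of $C_0\cap\{1/2<|x|<2\}$. By (2), at this point
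$y=Y(x,c)$, and so $u=c$. By (1) and (3), at the same point
$f\circ R=F(y,1/x,\lambda c)$. This means that $u\circ R=\lambda c$.
\qed
\enddemo

By Lemma 3 the functions $|u\circ R^j|$, $j=0,1,2,3$, define one function $N$
on a small $R$-invariant neighborhood $V$ of $C$. We have $N\circ R=N$ and
$C=\{N=0\}$, and $\log N$ is pluriharmonic on $V\setminus C$. Since $u$ is an
equation of a curve with normal crossings, we may shrink $V$ so that
$dN\ne0$ on $V\setminus C$. We may also assume that $\overline V$ contains
none of the points $(\pm1,\pm1)$, which are the fixed points of $R^2$ in $T$.
The local level sets of the functions $u\circ R^j$ define a holomorphic
foliation of $V\setminus C$. Each of its leaves lies in one of the
hypersurfaces $M_r:=\{N=r\}$.

Fix a small $\varepsilon>0$ such that $\{N\le2\varepsilon\}$ is a compact
subset of $V$. On $S\setminus C$ put
$$
\sigma:=\cases\log(2\varepsilon/N)&\text{on }\{0<N\le2\varepsilon\},\\
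0&\text{elsewhere,}\endcases
\qquad W:=\{\sigma<\log2\}.
$$
The function $\sigma$ is continuous, plurisubharmonic, and $R$-invariant. The
map $N:\{0<N\le2\varepsilon\}\to(0,2\varepsilon]$ is a proper submersion.
Hence $W$ is diffeomorphic to $S\setminus C$, and so it is connected. Since
$W$ is relatively compact in $S\setminus C$, we have
$$
\int_W\omega\wedge\bar\omega<\infty.\tag 6
$$

\proclaim{Lemma 4}
If $\varepsilon$ is small enough, then every holomorphic function on $W$ is
constant, and every plurisubharmonic function $v\not\equiv-\infty$ on $W$ has
zero Lelong number at each point.
\endproclaim

\demo{Proof}
We first show that the leaves in $M_r$, $0<r\le2\varepsilon$, are dense in
$M_r$. Put $K:=\{|x|\le1,\ |y|\le1\}\subset S$. The sets $R^{-j}(K)$ cover
$S$. For small $c\ne0$ the set $L_c:=K\cap V\cap\{u=c\}$ is connected.
Indeed, near the node of $C\cap K$ we have $u=xy'$ in suitable coordinates
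$(x,y')$, so this part of $L_c$ is an annulus. Along the rest of $C_0\cap K$
the functions $x,u$ are coordinates, so there $L_c$ is a graph over an annulus
$\delta\le|x|\le1$. The same holds along the other branch. The three pieces
cover $L_c$, and the last two meet the first.

The points of $L_c$ with $|x|=1$ belong to $R^{-1}(L_{\lambda c})$. Hence the
leaf containing $L_c$ contains $R^{-m}(L_{\lambda^mc})$ for all $m\ge0$. As
$\lambda^4$ is not a root of unity, this leaf is dense in $M_{|c|}$. Every leaf
in $M_r$ is the image of such a leaf under a power of $R$, so it is dense too.

Let $v$ be plurisubharmonic on $W$ and let $\varepsilon<r<2\varepsilon$. The
function $v$ attains its maximum over $M_r$ at some point. It is then constant
on the leaf through this point. By density and upper semicontinuity it is
constant on $M_r$. Applying this to the real and imaginary parts of
$F\in\Cal O(W)$, we see that $F$ is constant on a real hypersurface. So $F$ is
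constant.

Next we show that every irreducible curve $\Gamma\subset S$ meets $C$. This is
clear for the exceptional curves. Suppose that $\Gamma$ is disjoint from $C$
and is the strict transform of a curve $\sum c_{jl}x^jy^l=0$ of bidegree
$(d,e)$, $d+e>0$. This curve meets the four lines only at the eight blown-up
points. In particular, $c_{00},c_{d0},c_{de},c_{0e}$ are non-zero. Let
$b^2=-\bar\lambda$. Computing the product of the roots on each of the four
lines, we get
$$
\frac{c_{00}}{c_{d0}}=\pm b^d,\quad\frac{c_{d0}}{c_{de}}=\pm b^e,\quad
\frac{c_{de}}{c_{0e}}=\pm b^d,\quad\frac{c_{0e}}{c_{00}}=\pm b^e.
$$
Hence $\lambda^{d+e}=\pm1$, which is false.

Now let $v\not\equiv-\infty$ be plurisubharmonic on $W$, and let $\nu$ be its
Lelong number at a point $a$. We know that $v=\chi(\sigma)$ on
$\{0<\sigma<\log2\}$. There $\sigma$ is locally the real part of a holomorphic
coordinate, so $\chi$ is finite and convex. Thus $\nu=0$ if $\sigma(a)>0$, and
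we may assume that $\sigma(a)=0$. Fix $s_0\in(0,\log2)$ and replace $\chi$ on
$[s_0,\infty)$ by a supporting line at $s_0$, with slope $\kappa$. We obtain a
plurisubharmonic function $\widetilde v$ on $S\setminus C$. It equals $v$ near
$a$, and it equals $-\kappa\log N+\const$ near $C$.

Let $\Gamma\not\subset C$ be an irreducible curve. Since $\Gamma$ meets $C$, we
have $\widetilde v\not\equiv-\infty$ on $\Gamma$. Pull $\widetilde v$ back to
the normalization of $\Gamma$. Outside the preimage of $C$ we get a subharmonic
function with total Riesz mass $\kappa\,\Gamma\cdot C$. Its mass at the points
over $a$ is at least $\nu\mult_a\Gamma$. Therefore
$$
\nu\mult_a\Gamma\le\kappa\,\Gamma\cdot C.\tag 7
$$
For $\Gamma=C_j$ both sides vanish. So (7) holds for all effective divisors.

Fix an ample divisor $A$ on $S$ and let $m\ge1$. We have $K_S=-C$ and $C^2=0$,
and $h^2(A+mC)=0$ by Serre duality. The Riemann--Roch theorem gives
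$$
h^0(A+mC)\ge1+\tfrac12(A+mC)\cdot\big(A+(m+1)C\big)\ge m.
$$
So for any $l$ and any $m>l(l+1)/2$ there exists $\Gamma\in|A+mC|$ with
$\mult_a\Gamma\ge l$. By (7), $\nu l\le\kappa\,A\cdot C$ for all $l$. Hence
$\nu=0$.
\qed
\enddemo

\demo{Proof of Theorem 1}
Let $\wp$ and $\zeta$ be the Weierstrass functions of the lattice
$\Bbb Z+i\Bbb Z$, and put $X:=\Bbb C/(\Bbb Z+i\Bbb Z)$. The identity
$\zeta(it)=-i\zeta(t)$ and the Legendre relation give
$$
\zeta(t+1)=\zeta(t)+\pi,\qquad\zeta(t+i)=\zeta(t)-\pi i.
$$
The formulas
$$
x=e^{w-\pi t},\qquad y=e^{i(w+\pi t)}
$$
identify $T$ with the quotient of the $(t,w)$-space $\Bbb C^2$ by the group
generated by $(1,\pi)$ and $(i,-\pi i)$. So $t$ defines a holomorphic map
$T\to X$. Let $\Sigma$ be its fiber over $0$. The function $s:=w-\zeta(t)$ is
well defined on $T\setminus\Sigma$, and
$$
(t,s):T\setminus\Sigma\to(X\setminus\{0\})\times\Bbb C
$$
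is biholomorphic. In these coordinates $\omega=2\pi i\,ds\wedge dt$ and
$R^2(t,s)=(-t,-s)$.

Let $t_1,t_2,t_3\in X$ be the points of order two. Put $e_j:=\wp(t_j)$ and
$L:=\{e_1,e_2,e_3\}\times\Bbb C$. Let $T_0$ be the complement in $T$ of the
fibers over $0,t_1,t_2,t_3$. The map
$$
p:T_0\to\Bbb C^2\setminus L,\qquad
p(t,s):=\Big(\wp(t),\frac s{\wp'(t)}\Big),
$$
is an unbranched double covering whose fibers are the orbits of $R^2$.
Moreover,
$$
p^*(dz_1\wedge dz_2)=dt\wedge ds=-\frac1{2\pi i}\,\omega.\tag 8
$$

Define $\rho$ by $\rho\circ p=\sigma-\log2$ on $\Bbb C^2\setminus L$, and put
$\rho:=-\log2$ on $L$. If $z$ tends to a point of $\{e_j\}\times\Bbb C$, then
its preimages $(t,z_2\wp'(t))$ tend to $(t_j,0)$. This is a fixed point of
$R^2$, so $\sigma=0$ near it. Hence $\rho=-\log2$ in a neighborhood of $L$, and
$\rho$ is continuous and plurisubharmonic on $\Bbb C^2$.

Put $D:=\{\rho<0\}$ and $W_0:=W\cap T_0$. Then $p:W_0\to D\setminus L$ is a
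double covering. The set $W_0$ is obtained from $W$ in two steps. First we
remove the exceptional curves, and then a proper analytic subset of $W\cap T$.
So $W_0$ is connected, and $D$ is a domain.

(i) Let $Q\subset D$ be compact. Its polynomial hull coincides with its
plurisubharmonic hull in $\Bbb C^2$ (see \cite{Hor}, Theorem 4.3.4). So this
hull is contained in $\{\rho\le\max_Q\rho\}\subset D$. Hence $D$ is
pseudoconvex, and it is Runge by the Oka--Weil theorem. On $\{\rho>-\log2\}$
the function $\rho$ is pluriharmonic and $d\rho\ne0$. Therefore
$\partial D=\{\rho=0\}$ is non-singular and real analytic.

(ii) This follows from (6) and (8).

(iii) Let $F\in L^2_h(D)$. By (8), $F\circ p$ is square integrable on $W_0$
with respect to $\omega\wedge\bar\omega$, which is a smooth volume form on $W$.
Using (b) twice, we extend $F\circ p$ holomorphically to $W\cap T$ and then to
$W$. By Lemma 4 it is constant.

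(iv) Let $v\not\equiv-\infty$ be a negative plurisubharmonic function on $D$.
By (b), $v\circ p$ extends to a plurisubharmonic function $v^*$ on $W$. By
Lemma 4 all Lelong numbers of $v^*$ vanish. So the same is true for $v$ on
$D\setminus L$.

Suppose that $v\le\nu\log\|z-a\|+\const$ near a point $a=(e_j,a_2)\in L$, where
$\nu>0$. The function $\wp'$ has a simple zero at $t_j$. Hence, for small $r$,
we have $\|p(t,s)-a\|=O(r)$ whenever
$$
|t-t_j|=r,\qquad|s-a_2\wp'(t)|\le r^2.
$$
So $v^*\le\nu\log r+\const$ on this set. Apply the maximum principle in $t$,
keeping $s-a_2\wp'(t)$ fixed. We get the same estimate for $|t-t_j|\le r$,
$|s-a_2\wp'(t)|\le r^2$. The last set contains a ball of radius
$\const\cdot r^2$ centered at $(t_j,0)$. Thus the Lelong number of $v^*$ at
this point is at least $\nu/2$, contrary to Lemma 4.

So all Lelong numbers of $v$ vanish, and $g_D\equiv0$ by (a).
\qed
\enddemo

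\demo{Proof of Theorem 2}
Let $G\subset\Bbb C^m$, $m\ge2$, be a pseudoconvex Runge domain of finite
volume with $L^2_h(G)=\Bbb C$. Assume that all negative plurisubharmonic
functions $v\not\equiv-\infty$ on $G$ have zero Lelong numbers. For $k\ge1$ we
shall construct a domain $G'\subset\Bbb C^{m+1}$ with the same properties,
except that $\dim L^2_h(G')=k$. The theorem then follows. We start from the
domain of Theorem 1, apply the construction $n-3$ times with $k=1$, apply it
once more with the given $k$, and use (a).

Put
$$
B:=\{(\xi,\eta)\in\Bbb C^2:\eta^2=\xi^{2k+1}-1\},\qquad
\theta:=\frac{d\xi}\eta.
$$
The curve $B$ is a compact Riemann surface $\overline B$ of genus $k$ with one
point removed. The form $\theta$ is holomorphic on $\overline B$ and has no
zeros on $B$. By (d) there is a biholomorphic map $\Phi$ of $B\times\Bbb C$
onto a Runge domain in $\Bbb C^2$. Write
$$
\Phi^*(dw_1\wedge dw_2)=J(b,z_1)\,\theta\wedge dz_1,
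$$
where $J$ is holomorphic and nowhere zero. Define
$$
\Psi(b,z):=\Big(\Phi(b,z_1),\frac{z_2}{J(b,z_1)},z_3,\dots,z_m\Big),\qquad
(b,z)\in B\times\Bbb C^m.
$$
Then $\Psi$ is biholomorphic onto the Runge domain
$\Phi(B\times\Bbb C)\times\Bbb C^{m-1}$, and
$$
\Psi^*(dw_1\wedge\dots\wedge dw_{m+1})=\theta\wedge dz_1\wedge\dots\wedge dz_m.
\tag 9
$$

Put $G':=\Psi(B\times G)$. Since $B\times G$ is Stein, $G'$ is pseudoconvex.
Since $G$ is Runge, $\Cal O(B\times\Bbb C^m)$ is dense in $\Cal O(B\times G)$,
and so $G'$ is Runge. By (9),
$$
\vol(G')=\vol(G)\int_B\tfrac i2\,\theta\wedge\bar\theta<\infty.
$$

Let $F\in L^2_h(G')$. By (9) and the Fubini theorem,
$F\circ\Psi(b,\cdot)\in L^2_h(G)=\Bbb C$ for almost all $b$. Hence $F\circ\Psi$
is a function $h$ of $b$ alone, and $h\theta$ is square integrable on $B$. By
(b), $h\theta$ is holomorphic on $\overline B$. Conversely, every holomorphic
$1$-form on $\overline B$ arises in this way. So $\dim L^2_h(G')=k$.

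Finally, let $v\not\equiv-\infty$ be a negative plurisubharmonic function on
$B\times G$. On each curve $B\times\{z\}$ it extends to $\overline B$, and so it
is constant there. Hence $v$ is a plurisubharmonic function of $z\in G$, and
its Lelong numbers vanish.
\qed
\enddemo

\remark{Remark}
Theorem 1 has a consequence for bounded domains. Exhaust $D$ by an increasing
sequence of bounded, strongly pseudoconvex Runge domains $D_j$. Their Bergman
kernels converge locally uniformly to the Bergman kernel of $D$, which is the
constant $1/\vol(D)$. So the domains $D_j$ contain a fixed ball and have
bounded volumes, while their Bergman metrics tend to zero in all directions,
uniformly on this ball. In the plane this is impossible, because by the
Ahlfors--Beurling inequality the Bergman metric is bounded from below in terms
of the area.
\endremark

\Refs
\widestnumber\key{Bha-Gan-Nan}

\ref\key Arn \by V. I. Arnold
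\paper Bifurcations of invariant manifolds of differential equations and normal
forms of neighborhoods of elliptic curves
\jour Funct. Anal. Appl. \vol 10 \yr 1976 \pages 249--259\endref

\ref\key Bha-Gan-Nan \by S. Bhat, S. Ganguly, and A. K. Nandi
\paper Strongly pseudoconvex domains with finite dimensional $p$-Bergman spaces
\paperinfo arXiv:2611.00501\endref

\ref\key Blo-Zwo \by Z. B\l ocki and W. Zwonek
\paper Generalizations of the higher dimensional Suita conjecture and its
relation with a problem of Wiegerinck \paperinfo arXiv:1811.02977\endref

\ref\key Bru \by M. Brunella
\paper On K\"ahler surfaces with semipositive Ricci curvature
\jour Riv. Mat. Univ. Parma \vol 1 \yr 2010 \pages 441--450\endref

\ref\key Edi \by A. Edigarian
\paper On the product property of the pluricomplex Green function
\paperinfo arXiv:math/9602202\endref

\ref\key For-Wol \by F. Forstneri\v c and E. F. Wold
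\paper Runge tubes in Stein manifolds with the density property
\jour Proc. Amer. Math. Soc. \vol 148 \yr 2020 \pages 569--575\endref

\ref\key Gal-Har-Her \by A.-K. Gallagher, T. Harz, and G. Herbort
\paper On the dimension of the Bergman space for some unbounded domains
\paperinfo arXiv:1603.09099\endref

\ref\key Har \by R. Hartshorne
\book Ample Subvarieties of Algebraic Varieties
\bookinfo Lecture Notes in Math. 156 \publ Springer \yr 1970\endref

\ref\key Hor \by L. H\"ormander
\book An Introduction to Complex Analysis in Several Variables
\bookinfo 3rd ed. \publ North-Holland \yr 1990\endref

\ref\key Jar-Pfl \by M. Jarnicki and P. Pflug
\book Invariant Distances and Metrics in Complex Analysis
\bookinfo 2nd extended ed. \publ de Gruyter \yr 2013\endref

\ref\key Juc \by P. Jucha
\paper A remark on the dimension of the Bergman space of some Hartogs domains
\jour J. Geom. Anal. \vol 22 \yr 2012 \pages 23--37\endref

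\ref\key Koi \by T. Koike
\paper Ueda theory for compact curves with nodes
\jour Indiana Univ. Math. J. \vol 66 \yr 2017 \pages 845--876\endref

\ref\key Pfl-Zwo \by P. Pflug and W. Zwonek
\paper $L^2_h$-functions in unbounded balanced domains
\jour J. Geom. Anal. \vol 27 \yr 2017 \pages 2118--2130\endref

\ref\key Pol \by E. A. Poletsky
\paper Holomorphic currents
\jour Indiana Univ. Math. J. \vol 42 \yr 1993 \pages 85--144\endref

\ref\key Sie \by C. L. Siegel
\paper Iteration of analytic functions
\jour Ann. of Math. \vol 43 \yr 1942 \pages 607--612\endref

\ref\key Ued \by T. Ueda
\paper On the neighborhood of a compact complex curve with topologically
trivial normal bundle
\jour J. Math. Kyoto Univ. \vol 22 \yr 1983 \pages 583--607\endref

\ref\key Wie \by J. Wiegerinck
\paper Domains with finite dimensional Bergman space
\jour Math. Z. \vol 187 \yr 1984 \pages 559--562\endref

\ref\key Yua \by Y. Yuan
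\paper Pseudoconvex domains in complex Euclidean space with finite-dimensional
Bergman spaces \paperinfo arXiv:2610.21749\endref
\endRefs

\enddocument
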